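\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ECH}{\mathrm{ECH}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Symplectic Surfaces and ECH Capacities]{Symplectic Surfaces and the ECH Capacities\\ of Closed Symplectic 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beiner's theorem that every closed symplectic 4-manifold has infinite ECH capacities. We show that the first ECH capacity is at least the area of any closed connected embedded symplectic surface, and apply this to Donaldson's surfaces. Rational and irrational symplectic forms are treated together, without singular polarizations and without computing any Reeb orbit.
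\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Results on the ECH capacities}
Using embedded contact homology (ECH), Hutchings \cite{HutQ} assigns to each symplectic 4-manifold $(X,\w)$ its \emph{ECH capacities}
\[0<c_1^\ECH(X,\w)\leq c_2^\ECH(X,\w)\leq\cdots\leq+\infty,\]
which are monotone under symplectic embeddings. For a Liouville domain, the finite capacities are actions of collections of Reeb orbits on the boundary. For a closed manifold one takes a supremum over all embedded Liouville domains, and it is not evident whether the result is finite. Beiner \cite[Thm.~1]{Bei} recently showed that it never is. The purpose of this note is to give a simpler proof.

\begin{maintheorem}[Beiner]\label{thm:closed}
If $(X,\w)$ is a closed symplectic 4-manifold, then $c_k^\ECH(X,\w)=\infty$ for every $k\geq1$.
\end{maintheorem}

Chen \cite{Che} independently obtained the case where $\w$ is \emph{rational}, meaning that a positive multiple of $[\w]$ is integral. We deduce Theorem~\ref{thm:closed} from the following local inequality, which appears to be new.

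\begin{maintheorem}\label{thm:area}
Let $(X,\w)$ be a symplectic 4-manifold without boundary, compact or not. If $\Sigma\subset X$ is a closed connected embedded symplectic surface, then
\[c_1^\ECH(X,\w)\geq\int_\Sigma\w.\]
\end{maintheorem}

Theorem~\ref{thm:closed} follows because Donaldson's construction \cite{Don} gives such surfaces of arbitrarily large area in any closed symplectic 4-manifold. The inequality also has a consequence for open manifolds.

\begin{corollary}\label{cor:open}
In Theorem~\ref{thm:area}, suppose that $[\Sigma]^2>0$, or that $[\Sigma]^2=0$ and $\Sigma$ has positive genus. Then all ECH capacities of $(X,\w)$ are infinite.
\end{corollary}

This applies, for instance, to every open neighbourhood of a line in $\C P^2$, and to the product of a 2-torus with an open disk.

\subsection{Comparison with earlier proofs}
Beiner's proof in the rational case is already short. The complement of a neighbourhood of a Donaldson divisor is a Liouville domain bounded by a circle bundle, the Reeb orbits are fibres, and many fibres are needed to form a null-homologous collection. Most of the work in \cite[\S3.1]{Bei} concerns irrational forms. There he takes Opshtein's singular polarizations \cite{Ops}, which consist of several Donaldson divisors meeting positively and orthogonally. He puts a neighbourhood of their union in a plumbed normal form, rounds its corners with a toric model, lists the Reeb orbits, and computes the first homology of the boundary graph manifold.

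We keep Beiner's strategy of bounding $c_1^\ECH$ of a divisor complement by spectrality and divisibility. Two observations replace all of the steps just listed.

First, irrationality is invisible near a single surface. A tubular neighbourhood of $\Sigma$ is the complement of a section in a ruled K\"ahler surface, and for suitable radii the K\"ahler class is rational. The divisor we need then comes from the theorems of Kodaira and Bertini. Compactifying a disk bundle in this way is standard: it is a symplectic cut \cite{Ler}, and Biran \cite{Bir} used such ruled surfaces in packing problems.

Second, the Reeb orbits need not be known. Near a nodal divisor the Reeb vector field is uniformly small, so orbits of bounded action are short loops. Capping them with small disks shows that the action of a null-homologous collection is close to the area of a homology class of the divisor.

\subsection*{Outline}
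Section~\ref{sec:defs} fixes conventions and states the classical results we use. Section~\ref{sec:proofs} proves Theorem~\ref{thm:area}, then Theorem~\ref{thm:closed} and Corollary~\ref{cor:open}. No result of \cite{Bei}, \cite{Che} or \cite{Ops} is used.

\section{A recollection on capacities and divisors}\label{sec:defs}

\subsection{The ECH capacities}
We recall only what is needed and refer to \cite{HutQ} for details.

\begin{definition}
A \emph{Liouville domain} is a compact symplectic 4-manifold $(W,d\lambda)$ such that the vector field $V$ with $i_Vd\lambda=\lambda$ points transversely outward along $Y=\pd W$. The \emph{Reeb vector field} $R$ on $Y$ is determined by $\lambda(R)=1$ and $i_R(d\lambda|_Y)=0$. An \emph{orbit set} is a finite collection $\gamma_1,\ldots,\gamma_p$ of embedded closed orbits of $R$, with repetitions allowed. Its \emph{action} is the sum of the periods $\int_{\gamma_i}\lambda$. It is \emph{null-homologous} if $\sum_i[\gamma_i]=0$ in $H_1(Y;\Z)$.
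\end{definition}

Suppose $Y$ is connected and $\lambda|_Y$ is non-degenerate. For $b>0$, the group $ECH^{<b}(Y,\lambda,0)$ is the homology of a complex freely generated over $\F_2$ by certain null-homologous orbit sets of action less than $b$, among them the empty set. It has an endomorphism $U$ with $U[\emptyset]=0$, and one sets
\[c_k(Y,\lambda)=\inf\big\{b>0:[\emptyset]\in U^k\big(ECH^{<b}(Y,\lambda,0)\big)\big\}.\]
For a degenerate form one takes the limit along non-degenerate $C^\infty$-approximations. For disconnected $Y$, the number $c_1(Y,\lambda)$ is the maximum over the components.

The ECH capacities of a Liouville domain are $c_k^\ECH(W,d\lambda)=c_k(Y,\lambda)$. Those of a general symplectic 4-manifold are the suprema over embedded Liouville domains. (Hutchings admits a slightly larger class of domains, which does not affect our lower bounds.) The only further property we need is the following standard form of spectrality.

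\begin{lemma}\label{lem:spec}
If every non-empty null-homologous orbit set on the boundary of a Liouville domain $(W,d\lambda)$ has action at least $a_0$, then $c_1^\ECH(W,d\lambda)\geq a_0$.
\end{lemma}
\begin{proof}
Let $Y$ be a component of $\pd W$ and suppose $c_1(Y,\lambda)<b<a_0$. Choose non-degenerate forms $\lambda_n\to\lambda|_Y$ with $c_1(Y,\lambda_n)<b$. In a complex generated by $\emptyset$ alone, $[\emptyset]\neq0$ and $U=0$. Hence each $\lambda_n$ has a non-empty null-homologous orbit set of action less than $b$. Periods of closed orbits are bounded below uniformly in $n$, so these sets have boundedly many members. By Arzel\`a--Ascoli, a subsequence converges to a non-empty null-homologous orbit set for $\lambda$ of action at most $b$, a contradiction.
\end{proof}

\subsection{Holomorphic and symplectic divisors}
On a complex manifold $(M,J)$ we write $d^cf=-\frac1{4\pi}\,df\circ J$, so that $dd^c=\frac{i}{2\pi}\pd\bar\pd$. The \emph{Chern form} of a Hermitian holomorphic line bundle is the closed $(1,1)$-form given locally by $-dd^c\log|s|^2$, for any non-vanishing holomorphic section $s$. It represents the first Chern class and is additive under tensor product. On a closed connected Riemann surface, every real 2-form with integer integral is a Chern form. For these facts and the next theorem, see \cite[Ch.~1]{GH}.

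\begin{theorem}[Kodaira, Bertini]\label{thm:KB}
Let $M$ be a closed connected complex surface, $E\subset M$ a smooth curve, and $H$ a Hermitian holomorphic line bundle whose Chern form is K\"ahler. For all large $k$, the bundle $H^{\otimes k}\otimes\OO(-E)$ is very ample, and the divisor of a generic section is a smooth connected curve $C$ transverse to $E$. In particular, $H^{\otimes k}$ has a holomorphic section with divisor $C+E$.
\end{theorem}

\begin{theorem}[{Donaldson \cite[Thm.~5]{Don}}]\label{thm:Don}
Let $(X,\w')$ be a closed symplectic manifold, $J$ a compatible almost-complex structure, and $\Lambda$ a complex line bundle with first Chern class $[\w']$. There is a constant $B$ such that, for all large $k$, the bundle $\Lambda^{\otimes k}$ has a smooth section $s_k$ with $|\bar\pd s_k|<Bk^{-1/2}|\pd s_k|$ along its zero set.
\end{theorem}

In dimension four, this zero set is thus a closed oriented embedded surface Poincar\'e dual to $k[\w']$. Its oriented tangent planes lie within $O(k^{-1/2})$ of $J$-complex lines.

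\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Nodal divisors and short Reeb orbits}
We first bound the capacity of a divisor complement. The Liouville domains below, and the local computation of the gradient, are the usual ones for affine varieties; see Seidel \cite[Lem.~4.3]{Sei}.

\begin{proposition}\label{prop:short}
Let $(M,\Omega)$ be a closed connected K\"ahler surface. Let $s$ be a holomorphic section of a Hermitian holomorphic line bundle with Chern form $\Omega/\kappa$, where $\kappa>0$. Suppose the divisor of $s$ is $D=C+E$, where $C$ and $E$ are smooth connected curves meeting transversely. If the areas of $C$ and $E$ are integer multiples of $T>0$, then
\[c_1^\ECH(M\setminus D,\Omega)\geq T.\]
\end{proposition}
\begin{proof}
Lengths and gradients refer to the K\"ahler metric of $M$. On $M\setminus D$ put
\[\varphi=-\kappa\log|s|^2,\qquad\lambda=d^c\varphi,\qquad V=\tfrac1{4\pi}\nabla\varphi.\]
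Then $d\lambda=\Omega$ and $i_V\Omega=\lambda$. At each point of $D$ there are centred holomorphic coordinates $(z,w)$ in which $D$ has equation $z=0$ or $zw=0$. In both cases $\pd\varphi/\pd z=-\kappa/z+O(1)$. Since $D$ is compact, $|V|\to\infty$ uniformly as we approach $D$.

Let $\delta>0$. For large $r$, the level set $Y=\{\varphi=r\}$ lies within distance $\delta$ of $D$, and $|V|\geq1/\delta$ along it. So $W=\{\varphi\leq r\}$ is a Liouville domain in $M\setminus D$ with boundary $Y$. As $V$ is normal to $Y$, the vector $JV$ spans the kernel of $\Omega|_Y$, and $\lambda(JV)=\Omega(V,JV)=|V|^2$. Therefore
\begin{equation}\label{eq:slow}
R=JV/|V|^2\qquad\text{and}\qquad|R|\leq\delta.
\end{equation}

We make two choices that do not depend on $\delta$. Let $N$ be an open neighbourhood of $D$ that deformation retracts onto $D$. Then $H_2(N;\Z)$ is generated by $[C]$ and $[E]$, so
\begin{equation}\label{eq:periods}
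\int_Z\Omega\in T\Z\qquad\text{for every integral 2-cycle $Z$ in $N$.}
\end{equation}
Let $\ell_0>0$ be such that every loop in $M$ of length $\ell\leq\ell_0$ bounds a disk of area at most $\ell^2$ lying within distance $\ell$ of the loop. Such an $\ell_0$ exists because $M$ is compact: cone off the loop in normal coordinates at one of its points. Now assume $\delta$ is so small that $\delta T\leq\ell_0$, that $\delta^2T<1$, and that $N$ contains all points within distance $\delta+\delta T$ of $D$.

Let $\gamma_1,\ldots,\gamma_p$ be a non-empty null-homologous orbit set on $Y$, with periods $a_i$ and action $a=\sum_i a_i$. We claim that
\begin{equation}\label{eq:claim}
a\geq\frac{T}{1+\delta^2T}.
\end{equation}
We may assume $a\leq T$. By \eqref{eq:slow}, the loop $\gamma_i$ has length at most $\delta a_i\leq\delta T$. It therefore bounds a disk $\Delta_i$ in $N$ with $|\int_{\Delta_i}\Omega|\leq\delta^2a_i^2$. Also, $\sum_i\gamma_i$ bounds an integral 2-chain $S$ in $Y\subset N$, and $\int_S\Omega=a$ by Stokes' theorem. The cycle $Z=S-\sum_i\Delta_i$ lies in $N$ and satisfies
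\[\Big|\int_Z\Omega-a\Big|\leq\delta^2\sum_ia_i^2\leq\delta^2Ta<a.\]
Thus $\int_Z\Omega$ is positive, and so at least $T$ by \eqref{eq:periods}. It is also at most $(1+\delta^2T)a$, which proves \eqref{eq:claim}.

Lemma~\ref{lem:spec} now gives $c_1^\ECH(M\setminus D,\Omega)\geq c_1^\ECH(W,d\lambda)\geq T/(1+\delta^2T)$. Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Ruled surfaces and the area bound}\label{ssec:ruled}
Let $\Sigma\subset(X,\w)$ be as in Theorem~\ref{thm:area}, and write
\[\sigma=\w|_\Sigma,\qquad A=\int_\Sigma\sigma,\qquad e=[\Sigma]^2.\]
Choose a complex structure on $\Sigma$ compatible with $\sigma$, and any Hermitian holomorphic line bundle $L\to\Sigma$ of degree $e$. Define $\rho:L\to\R$ by $\rho(v)=|v|^2$.

Let $\pi:M=\mathbb{P}(L\oplus\OO)\to\Sigma$ be the bundle of lines in $L\oplus\OO$, and let $E=\mathbb{P}(L\oplus0)$ be its section at infinity. We identify $L$ with $M\setminus E$ by $v\mapsto[v:1]$. The tautological bundle $\OO(-1)\subset\pi^*(L\oplus\OO)$ inherits a metric. Let $\eta$ be the Chern form of its dual $\OO(1)$; it restricts to the Fubini--Study form on each fibre. Since $\OO(-1)$ has the section $(v,1)$ over $L$ and restricts to $L$ over $E$,
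\begin{equation}\label{eq:eta}
\eta|_L=dd^c\log(1+\rho)\qquad\text{and}\qquad\int_E\eta=-e.
\end{equation}

\begin{lemma}\label{lem:ruled}
For all small $\ep>0$, the form $\Omega_\ep=\pi^*\sigma+\ep\eta$ is K\"ahler on $M$, and $(M\setminus E,\Omega_\ep)$ symplectically embeds into $(X,\w)$.
\end{lemma}
\begin{proof}
Both summands are closed $(1,1)$-forms. The form $\pi^*\sigma$ is semi-positive and degenerate only in the fibre directions, where $\eta$ is positive. By compactness, $\Omega_\ep$ is K\"ahler for small $\ep$.

Along the zero section of $L$, the closed form $\w_0=\pi^*\sigma+dd^c\rho$ is the direct sum of $\sigma$ and a positive area form on the fibres. So $\w_0$ is symplectic near the zero section, whose symplectic normal bundle has degree $e$, like that of $\Sigma$ in $X$. By the symplectic neighbourhood theorem \cite[\S3.4]{MS}, the disk bundle $(\{\rho<\ep\},\w_0)$ embeds into $(X,\w)$ for small $\ep$.

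It remains to check that the diffeomorphism
\[\Psi:L\to\{\rho<\ep\},\qquad\Psi(v)=\sqrt{\frac{\ep}{1+\rho(v)}}\;v,\]
pulls $\w_0$ back to $\Omega_\ep$. Off the zero section put $\alpha=d^c\log\rho$, so that $d^c\rho=\rho\alpha$. In a local holomorphic trivialization, $\rho=\exp(h)|z|^2$ for a function $h$ on the base, and $\alpha=\pi^*d^ch+\frac1{2\pi}d\arg z$. Hence $\Psi^*\alpha=\alpha$, and
\[\Psi^*(d^c\rho)=\frac{\ep\rho}{1+\rho}\,\alpha=\ep\,d^c\log(1+\rho).\]
The outer terms agree on all of $L$ by continuity. Applying $d$ and using \eqref{eq:eta} gives $\Psi^*\w_0=\Omega_\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Take $\ep=A/n$, where the integer $n>e$ is large enough for Lemma~\ref{lem:ruled} to apply. The form $\sigma/\ep$ has integral $n$, so it is the Chern form of a Hermitian holomorphic line bundle $P\to\Sigma$. Then $H=\pi^*P\otimes\OO(1)$ has Chern form $\Omega_\ep/\ep$. By \eqref{eq:eta}, the area of $E$ is
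\[T=\ep(n-e)=A(1-e/n).\]
Let $k$ be a large multiple of $n-e$. By Theorem~\ref{thm:KB}, $H^{\otimes k}$ has a holomorphic section with divisor $D=C+E$, where $C$ is smooth, connected and transverse to $E$. The area of $D$ is $\ep k\,(H\cdot H)$, where $H\cdot H\in\Z$ is the self-intersection number of $H$. This is an integer multiple of $T$, and hence so is the area of $C$. Lemma~\ref{lem:ruled} and Proposition~\ref{prop:short}, with $\kappa=\ep/k$, give
\[c_1^\ECH(X,\w)\geq c_1^\ECH(M\setminus D,\Omega_\ep)\geq A(1-e/n).\]
Now let $n\to\infty$.
\end{proof}

\subsection{Surfaces of large area and infinite ECH capacities}
To find symplectic surfaces for a possibly irrational form, we approximate it by a rational one, as Donaldson does in \cite{Don}.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
There are symplectic forms $\w'$ with rational cohomology class arbitrarily $C^0$-close to $\w$. Polar decomposition with respect to a fixed metric gives an $\w'$-compatible almost-complex structure $J$ that depends continuously on $\w'$. We may therefore choose $\w'$ so that $\w$ tames $J$ and $[\w]\cdot[\w']>0$. Rescale $\w'$ to make its class integral.

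Let $\Sigma_k$ be the zero sets given by Theorem~\ref{thm:Don}. Both $\w$ and $\w'$ are positive on a neighbourhood of the compact set of $J$-complex lines in the bundle of oriented 2-planes. So for large $k$, both are positive on $\Sigma_k$.

The components of $\Sigma_k$ are disjoint, and each component $\Sigma$ satisfies
\[[\Sigma]^2=[\Sigma]\cdot[\Sigma_k]=k\int_\Sigma\w'>0.\]
Their classes are thus linearly independent, so there are at most $b_2(X)$ of them. Their $\w$-areas add up to $k\,[\w]\cdot[\w']$. Applying Theorem~\ref{thm:area} to a component of largest area gives
\[c_1^\ECH(X,\w)\geq\frac{k\,[\w]\cdot[\w']}{b_2(X)}\]
for all large $k$. Hence the first capacity is infinite, and with it all the others.
\end{proof}

For the corollary, we find surfaces of large area inside the local model.

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Use the notation of \S\ref{ssec:ruled} and fix a large integer $K$. If $e>0$, let $t$ be a holomorphic section of $L^{\otimes K}$ with simple zeros. If $e=0$ and $\Sigma$ has positive genus, choose $L$ of order exactly $K$ in the Jacobian of $\Sigma$, and let $t$ be a holomorphic trivialization of $L^{\otimes K}$. In either case
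\[S_K=\{v\in L:v^{\otimes K}=t(\pi(v))\}\]
is a smooth compact complex curve of degree $K$ over $\Sigma$, and each of its components surjects onto $\Sigma$.

This curve is connected. In the first case, it has only one point over each zero of $t$. In the second, multiplying the sheets of a component of degree $j$ trivializes $L^{\otimes j}$, which forces $j=K$.

Since $\eta$ is exact on $L$, the $\Omega_\ep$-area of $S_K$ is $KA$. By Lemma~\ref{lem:ruled}, $X$ therefore contains a closed connected embedded symplectic surface of area $KA$. As $K$ can be arbitrarily large, Theorem~\ref{thm:area} gives the result.
\end{proof}

\begin{thebibliography}{Don96}

\bibitem[Bei26]{Bei} G. Beiner, The ECH and alternative ECH capacities of closed symplectic 4-manifolds, arXiv preprint 2608.19042 (2026).

\bibitem[Bir99]{Bir} P. Biran, A stability property of symplectic packing, Invent. Math. {\bf 136} (1999), no.~1, 123--155.

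\bibitem[Che26]{Che} G. Chen, Computing the $U$ maps on ECH of prequantization bundles, arXiv preprint 2608.16625 (2026).

\bibitem[Don96]{Don} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, J. Differential Geom. {\bf 44} (1996), no.~4, 666--705.

\bibitem[GH78]{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley-Interscience, New York, 1978.

\bibitem[Hut11]{HutQ} M. Hutchings, Quantitative embedded contact homology, J. Differential Geom. {\bf 88} (2011), no.~2, 231--266.

\bibitem[Ler95]{Ler} E. Lerman, Symplectic cuts, Math. Res. Lett. {\bf 2} (1995), no.~3, 247--258.

\bibitem[MS17]{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, Oxford, 2017.

\bibitem[Ops13]{Ops} E. Opshtein, Singular polarizations and ellipsoid packings, Int. Math. Res. Not. IMRN {\bf 2013}, no.~11, 2568--2600.

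\bibitem[Sei08]{Sei} P. Seidel, A biased view of symplectic cohomology, in \emph{Current developments in mathematics, 2006}, 211--253, International Press, Somerville, MA, 2008.

\end{thebibliography}
\end{document}
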